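# Levi-Civita connections on finite groups and finite quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all bicovariant calculi on finite groups for which the Maurer–Cartan framing has a torsion free and cotorsion free, or 'Levi-Civita', spin connection in the sense of Majid. For a generating conjugacy class the condition is that $aba=bab$ for all $a,b$ in the class. The class is then a distributive Mendelsohn triple system and the group is solvable. This follows from a theorem on semisimple Hopf algebras: a connected calculus with one bi-invariant 1-form $\theta$ has a Levi-Civita connection if and only if its braiding obeys $\Psi^3=\mathrm{id}$. The bi-invariant such connection is unique in dimension greater than one, and its Ricci tensor is $-\frac23(\eta-\theta\otimes\theta)$, where $\eta$ is the Killing form. We also give an existence criterion for cosemisimple Hopf algebras, and show that $S_N$ and Fischer's sporadic groups acquire Levi-Civita connections when the calculus on the fibre is enlarged.

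## 1 Introduction

A compact simple Lie group is an Einstein manifold for its Killing metric, with Levi-Civita connection given by half of the Maurer–Cartan form. In [1], building on [2], Majid showed that each ingredient of this statement makes sense on a Hopf algebra with a bicovariant calculus, and so on a finite group with a conjugacy class. He derived the torsion and cotorsion equations, left their general solution open, and solved them for $S_3$, which turned out to be essentially Einstein. Ngakeu, Majid and Lambert [3] treated cyclic classes of four elements and found that $A_4$ is Ricci flat. The quantum group $\mathbb C_q[SL_2]$ was treated in [4].

These examples suggested that finite groups might in general be Riemannian manifolds in the way that Lie groups are. On the side of the metric this is expected to be true, since the Killing form is conjectured to be nondegenerate on every real class of a finite simple group [5, 6]. On the side of the connection we know of no general result.

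We settle the question here. For a connected calculus on a finite quantum group, with $\theta$ spanning the bi-invariant 1-forms, the torsion equation alone forces $\Psi^3=\mathrm{id}$. Conversely this identity provides a canonical Levi-Civita connection, with
$$\mathrm{Ricci}=-\tfrac23(\eta-\theta\otimes\theta).$$
Thus $S_3$ and $A_4$ obey the same formula, and $A_4$ is Ricci flat because its Killing form is $\theta\otimes\theta$. They begin an infinite family, with dimensions $3,4,7,9,12,13,\dots$, the integers $r^2+rs+s^2>1$. No nonabelian simple group belongs to the family, and neither does $S_N$ with its transpositions for $N\ge4$.

The paper is organised as follows. Section 2 contains the basic observation, that a torsion free covariant derivative maps every subcomodule $V$ of the cotangent space into $V\otimes V$. Section 3 turns this into a cubic equation for the braiding on any cosemisimple Hopf algebra. In Section 4 an integrality argument in the manner of Burnside fixes the cubic in the finite-dimensional case, and we compute the curvature. Section 5 treats finite groups, including the moduli of connections, regularity, the Dirac operator and two variations of the problem.

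There are other notions of Levi-Civita connection on quantum groups and graphs [7, 8, 9, 10], based on linear or bimodule connections without a frame bundle. They lead to different equations, about which we make no claim. The notion based on isometric parallel transport [11] is considered in Proposition 5.6. The framing is always the Maurer–Cartan one and the 2-forms are those of Woronowicz.

### Preliminaries

We work over $\mathbb C$ with a cosemisimple Hopf algebra $H$. We write $\Delta h=h_1\otimes h_2$, and $v\mapsto v_0\otimes v_1$ for right coactions. A bicovariant calculus [12] has the form $\Omega^1=H\otimes\Lambda$, with $\mathrm dh=h_1\otimes\pi(h_2)$. Here $\Lambda$ is a right crossed module with action $\triangleleft$, and $\pi:H\to\Lambda$ is onto.

Our calculi are finite-dimensional and *inner*: there is an invariant $\theta\in\Lambda$ with $\pi(h)=\theta\triangleleft h-\epsilon(h)\theta$. In particular $\Lambda=\theta\triangleleft H$. If $\dim H<\infty$ every bicovariant calculus is inner, with $\theta=-\pi(t)$ for the normalised integral $t\in H$. The braiding
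$$\Psi(v\otimes w)=w_0\otimes v\triangleleft w_1,\qquad \Psi^{-1}(v\otimes w)=w\triangleleft S^{-1}v_1\otimes v_0$$
commutes with the action and the coaction. The 2-forms are $H\otimes\Lambda^2$, where $\Lambda^2=(\Lambda\otimes\Lambda)/\ker(\mathrm{id}-\Psi)$, and $\mathrm dv=\theta\wedge v+v\wedge\theta$ for $v\in\Lambda$.

Following [1], a *spin connection* is a linear map $A:\Lambda\to\Omega^1$, with covariant derivative $\nabla v=-A\pi(S^{-1}v_1)\otimes v_0$. It is *torsion free*, respectively *cotorsion free*, if for all $v\in\Lambda$
$$\mathrm dv+A\pi(S^{-1}v_1)\wedge v_0=0,\qquad\text{respectively}\qquad \mathrm dv+v_0\wedge A\pi(v_1)=0.\tag{1}$$
The second equation is the cotorsion condition for every metric given by a nondegenerate invariant element of $\Lambda\otimes\Lambda$ [1, Proposition 4.2]. We call $A$ *Levi-Civita* if both equations hold. We call it *constant* if $A(\Lambda)\subseteq\Lambda$, and *bi-invariant* if it is moreover a comodule map.

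In Sections 2–4 the calculus is *connected*, meaning that $\mathrm dh=0$ only for $h\in\mathbb C1$. We use only the following consequence:

**(C)** If $v\in\Lambda$ and $v_0\otimes\pi(v_1)=0$, then $v$ is invariant.

Indeed, the hypothesis gives $v_0\otimes\mathrm dv_1=0$.

A *class calculus* is one in which $\theta$ spans the invariants of $\Lambda$. Suppose that $H$ is finite-dimensional with commutative character ring, for example dual quasitriangular. Then every calculus is a direct sum of class calculi. To see this, decompose $\Lambda$ into simple crossed modules. A nonzero invariant $u$ generates its summand, and $h\mapsto u\triangleleft h$ is a comodule map for the adjoint coaction. The invariants of the summand are therefore a simple module over the character algebra, and have dimension one.

## 2 Torsion and cotorsion in terms of the braiding

Define comodule maps $x_k:\Lambda\to\Lambda\otimes\Lambda$ by $x_k(v)=\Psi^k(v\otimes\theta)$. Then
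$$x_{-1}(v)=\theta\triangleleft S^{-1}v_1\otimes v_0,\quad x_0(v)=v\otimes\theta,\quad x_1(v)=\theta\otimes v,\quad x_2(v)=v_0\otimes\theta\triangleleft v_1.$$
Put $\delta_-=x_{-1}-x_1$ and $\delta_+=x_2-x_0$, so that
$$\delta_-(v)=\pi(S^{-1}v_1)\otimes v_0,\qquad\delta_+(v)=v_0\otimes\pi(v_1).$$
A map $T$ with values in $\Lambda\otimes\Lambda$ is called *fixed* if $\Psi T=T$.

**Lemma 2.1.** *(i) A constant $A$ is torsion free iff $x_0+x_1+(A\otimes\mathrm{id})\delta_-$ is fixed. It is cotorsion free iff $x_0+x_1+(\mathrm{id}\otimes A)\delta_+$ is fixed.*

*(ii) If there is a torsion free spin connection, there is a bi-invariant one.*

*(iii) A polynomial in $\Psi$ which vanishes on $\Lambda\otimes\theta$ is zero.*

**Proof.** Part (i) restates (1).

For (ii), the coefficients of $A$ stand on the far left in the torsion equation. Applying $\epsilon$ to them gives a constant solution. For a linear map $f$ between comodules, let $\bar f(v)=f(v_0)_0\int f(v_0)_1Sv_1$ be its average by the Haar functional. This is a comodule map. Averaging fixes comodule maps, commutes with composition by them, and obeys $\overline{f\otimes\mathrm{id}}=\bar f\otimes\mathrm{id}$. Hence $\bar A$ is again a solution.

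For (iii), $\Psi$ is $H$-linear, and $\Lambda\otimes\theta$ generates $\Lambda\otimes\Lambda$ because $v\otimes\theta\triangleleft h=(v\triangleleft Sh_1\otimes\theta)\triangleleft h_2$. $\diamond$

**Lemma 2.2.** *Let $V\subseteq\Lambda$ be a subcomodule and $M:V\to\Lambda\otimes V$ a linear map such that $x_0+x_1+M$ is fixed on $V$. Then $M(V)\subseteq V\otimes V$, and $M(v)=0$ only if $v$ is invariant.*

**Proof.** The hypothesis reads $x_0+M=\Psi(x_1+M)$. The formula for $\Psi$ gives $\Psi(\Lambda\otimes V)\subseteq V\otimes\Lambda$. So $M(V)$ lies in $V\otimes\Lambda$ as well as in $\Lambda\otimes V$. If $M(v)=0$, the same equation gives $x_0(v)=x_2(v)$, and (C) applies. $\diamond$

The formalism of [1, Section 3] allows any bicovariant calculus on the fibre of the frame bundle. This replaces $A\pi$ in (1) by a more general linear map $\tilde A:H\to\Omega^1$ with $\tilde A(1)=0$. The universal fibre calculus allows every such map. Our first obstruction holds for all these choices.

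**Proposition 2.3.** *If there is a torsion free spin connection for some calculus on the fibre, then no nontrivial simple comodule occurs twice in $\Lambda$.*

**Proof.** As before we may take $\tilde A$ constant. Lemma 2.2 applies to $M(v)=\tilde A(S^{-1}v_1)\otimes v_0$ on every subcomodule. Let $\phi:V\to V'$ be an isomorphism between distinct simple subcomodules. Then $M(\phi v)=(\mathrm{id}\otimes\phi)M(v)$ lies in both $V'\otimes V'$ and $V\otimes V'$, so it is zero. Hence $V'$ is trivial. $\diamond$

Until Section 5.3 the fibre carries the same calculus as the base, as in [1, Section 4].

## 3 Spin connections on cosemisimple quantum groups

For a class calculus we write $\Lambda=\mathbb C\theta\oplus\Lambda_1$, where $\Lambda_1$ is the sum of the nontrivial simple subcomodules.

**Theorem 3.1.** *A connected class calculus has a torsion free spin connection iff for every simple $V\subseteq\Lambda_1$ there are scalars $\alpha=\alpha_V$, $\beta=\beta_V$ such that*
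$$y=\alpha x_{-1}+x_0+\beta x_1\quad\text{is fixed on }V.\tag{2}$$
*In this case the scalars are unique and nonzero, and*
$$A\theta=0,\qquad A|_V=\alpha_V\,\mathrm{id}\tag{3}$$
*is torsion free. Every bi-invariant torsion free connection agrees with (3) on $\Lambda_1$. The connection (3) is cotorsion free iff $\alpha_V=\beta_V$ for all $V$.*

**Proof.** Let $A$ be bi-invariant and torsion free. By Proposition 2.3, $\Lambda$ is multiplicity free. So $A$ preserves $\mathbb C\theta$ and acts on each simple $V\subseteq\Lambda_1$ by a scalar $\alpha_V$. By Lemma 2.2, $M=(A\otimes\mathrm{id})\delta_-$ restricts to a nonzero map $V\to V\otimes V$, whence $\alpha_V\ne0$.

This holds for every $V$. So $\delta_-|_V$ has no component in $U\otimes V$ for a simple $U\subseteq\Lambda_1$ other than $V$. Its component in $\theta\otimes V$ is $sx_1$ for a scalar $s$, by Schur's lemma. Thus $M=\alpha_V(\delta_--sx_1)$ on $V$, and the fixed map $x_0+x_1+M$ has the form (2).

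Conversely assume (2), and put $M=\alpha x_{-1}+(\beta-1)x_1$ on $V$. By Lemma 2.2 this is a nonzero map into $V\otimes V$. Hence $\alpha\ne0$, and $x_{-1},x_0,x_1$ are linearly independent on $V$. Also $\delta_-$ differs from $\alpha^{-1}M$ by a multiple of $x_1$. Define $A$ by (3) on a decomposition of $\Lambda_1$ into simple summands. Then $(A\otimes\mathrm{id})\delta_-=M$ on each summand, so the torsion equation holds there. It is trivial on $\theta$.

The equation $\Psi y=y$ says that $\beta x_2=(1-\alpha)x_0+M$. Therefore $\beta\neq0$ and
$$x_2=\omega x_0+\beta^{-1}M\ \text{ on }V,\qquad \omega=(1-\alpha)/\beta.\tag{4}$$
So $\Psi$ acts on the three-dimensional span of $x_{-1}|_V,x_0|_V,x_1|_V$ with a cyclic vector, and its characteristic polynomial is proportional to
$$(z-1)(\beta z^2+z+\alpha).\tag{5}$$
The fixed vectors thus form a line, which proves the uniqueness statements. Finally, (4) gives $(\mathrm{id}\otimes A)\delta_+=(\alpha/\beta)M$. The map $x_0+x_1+(\alpha/\beta)M$ lies on the fixed line iff $\alpha=\beta$. $\diamond$

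**Corollary 3.2.** *If $\Lambda_1$ is simple, a torsion free spin connection exists iff $(\Psi-1)(\beta\Psi^2+\Psi+\alpha)=0$ for some $\alpha,\beta$. For any $\Lambda_1$, if*
$$(\Psi-1)(\Psi+q^2)(\Psi+q^{-2})=0,\qquad q^2+q^{-2}\ne0,$$
*then (3) with $\alpha_V=(q^2+q^{-2})^{-1}$ is Levi-Civita.*

**Proof.** Combine the theorem with Lemma 2.1(iii). $\diamond$

The four-dimensional calculus on $\mathbb C_q[SL_2]$ obeys the second equation, and for generic $q$ we recover the connection of [4].

The criterion depends only on the tensor category of comodules. For $N\ge5$ the quantum permutation group $S_N^+$ is monoidally equivalent to the even part of $\mathbb C_q[SL_2]$ with $q+q^{-1}=\sqrt N$ [13]. The four-dimensional crossed module is carried to one of dimension $N$. Here $\omega=N-3\ne1$, so (4) shows that $\pi$ is onto and that (C) holds. Thus $S_N^+$ has an $N$-dimensional calculus with the Levi-Civita connection $A=(N-2)^{-1}$ on $\Lambda_1$.

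Direct sums of calculi reduce to their summands as follows.

**Proposition 3.3.** *Let $\Lambda=\bigoplus_k\Lambda^{(k)}$ as crossed modules, with $\theta=\sum_k\theta_k$. There is a torsion free spin connection iff each summand has one and $\Psi^2=\mathrm{id}$ on $\Lambda^{(k)}\otimes\Lambda^{(l)}$ for all $k\ne l$. In this case each summand obeys (C), and a direct sum of constant Levi-Civita connections is Levi-Civita.*

**Proof.** Let $A$ be constant and torsion free, and let $v\in\Lambda^{(k)}$. By Lemma 2.2, $(A\otimes\mathrm{id})\delta_-(v)\in\Lambda^{(k)}\otimes\Lambda^{(k)}$. Since $\Psi$ interchanges $\Lambda^{(k)}\otimes\Lambda^{(l)}$ and $\Lambda^{(l)}\otimes\Lambda^{(k)}$, the element $v\otimes\theta_l+\theta_l\otimes v$ is fixed for $l\ne k$. This says that $\Psi^2(v\otimes\theta_l)=v\otimes\theta_l$. As in Lemma 2.1(iii), it holds for all $v$ iff $\Psi^2=\mathrm{id}$ on $\Lambda^{(k)}\otimes\Lambda^{(l)}$.

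When this is so for all $l\neq k$, the elements $\delta_\pm(v)$ are those of the calculus $\Lambda^{(k)}$. Hence (C) passes to the summands, and the compression of $A$ to $\Lambda^{(k)}$ is torsion free. For a direct sum of constant connections, both equations of Lemma 2.1(i) split into those of the summands. $\diamond$

## 4 Riemannian geometry of finite quantum groups

Now let $H$ be finite-dimensional, and hence semisimple. By Etingof and Gelaki [14], the element $\mathcal R_{21}\mathcal R$ of the quantum double has finite order. So $\Psi$ has finite order.

Fix a connected class calculus. If $X$ is a comodule with dimension $d_X$ and character $\chi_X\in H$, then $\theta\triangleleft\chi_X$ is invariant. We may therefore write
$$\theta\triangleleft\chi_X=d_X\,\omega_X\,\theta.$$

**Lemma 4.1.** *The number $\omega_X$ is algebraic, and all its Galois conjugates have modulus at most one. If $\omega_X=1$, then $\pi$ vanishes on the matrix coefficients of $X$.*

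**Proof.** The map $X\mapsto d_X\omega_X$ is a homomorphism on the Grothendieck ring. So $d_X\omega_X$ is an eigenvalue of the nonnegative integer matrix of tensoring with $X$, whose spectral radius is $d_X$. This proves the first claim.

Let $\omega_X=1$. If $X^{\otimes k}=\bigoplus m_YY$ with $Y$ simple, then $\sum m_Yd_Y\omega_Y=\sum m_Yd_Y$. Hence $\omega_Y=1$ for every constituent $Y$. As $k$ varies these are the simple comodules of the Hopf subalgebra $K$ generated by the coefficients of $X$. The normalised integral of $K$ is $t_K=\sum_Yd_Y\chi_Y/\dim K$, so $\theta\triangleleft t_K=\theta$. Then $\theta\triangleleft h=\theta\triangleleft t_Kh=\epsilon(h)\theta$ for all $h\in K$. $\diamond$

**Theorem 4.2.** *For a connected class calculus on a semisimple Hopf algebra, the following are equivalent:*

*(i) there is a torsion free spin connection;*

*(ii) there is a Levi-Civita spin connection;*

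*(iii) $\Psi^3=\mathrm{id}$.*

*When they hold, the projection $A^0:\Lambda\to\Lambda_1$ along $\theta$ is Levi-Civita. If $\dim\Lambda>1$ it is the only bi-invariant torsion free spin connection.*

**Proof.** If (iii) holds, then (2) holds with $\alpha=\beta=1$. So $A^0$ is Levi-Civita by Theorem 3.1. Clearly (ii) implies (i).

Assume (i) and fix a simple $V\subseteq\Lambda_1$. Taking the trace over $V$ of the $V\otimes\theta$ component of (4) shows that $\omega=\omega_V$. Let $\mu,\nu$ be the roots of $\beta z^2+z+\alpha$. By (5) they are eigenvalues of $\Psi$, hence roots of unity. Since $\mu+\nu=-1/\beta$ and $\mu\nu=\alpha/\beta$, we have
$$\omega=-(\mu+\nu+\mu\nu).$$
Thus $\omega$ is an algebraic integer.

Suppose that $\omega\ne0$. The product of its conjugates is a nonzero integer, so $|\omega|=1$ by Lemma 4.1. For $\mu,\nu$ on the unit circle one has
$$|\mu+\nu+\mu\nu|^2-1=\frac{(1+\mu)(1+\nu)(\mu+\nu)}{\mu\nu}.$$
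As $\mu+\nu\ne0$, one of $\mu,\nu$ is $-1$, and this gives $\omega=1$. Lemma 4.1 and (C) then make $V$ trivial, a contradiction.

Hence $\omega=0$, that is, $1+\mu^{-1}+\nu^{-1}=0$. So $\mu,\nu$ are the two primitive cube roots of unity, and (5) is $z^3-1$. Therefore $\Psi^3=\mathrm{id}$ on each $V\otimes\theta$, and also on $\theta\otimes\theta$. Lemma 2.1(iii) gives (iii).

For uniqueness, a bi-invariant torsion free $A$ is the identity on $\Lambda_1$ and has $A\theta=s\theta$ for some $s$. On $V$ we have $\delta_-=M-x_1$, so $(A\otimes\mathrm{id})\delta_-=M-sx_1$. Lemma 2.2 forces $s=0$. $\diamond$

As in [1, 4], the Riemann curvature is $R=(\mathrm{id}\wedge\nabla-\mathrm d\otimes\mathrm{id})\nabla$. The Ricci tensor is the trace of $(i\otimes\mathrm{id})R$ over its input and its first output. The canonical lift $i:\Lambda^2\to\Lambda\otimes\Lambda$ is here induced by $\mathrm{id}-\frac13(\mathrm{id}+\Psi+\Psi^2)$. By the *Killing form* we mean the trace form of the adjoint representation,
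$$\eta=(\theta\otimes\theta)\triangleleft\chi_\Lambda.$$
For finite groups this is the form of [1, Proposition 5.4].

**Theorem 4.3.** *If $\Psi^3=\mathrm{id}$, the connection $A^0$ has $R\theta=0$ and $R=(\mathrm d\otimes\mathrm{id})x_2$ on $\Lambda_1$, and*
$$\mathrm{Ricci}=-\tfrac23(\eta-\theta\otimes\theta).$$

**Proof.** We have $\nabla\theta=0$. On a simple $V\subseteq\Lambda_1$ we have $\nabla=-M$, where $M=x_{-1}=x_2:V\to V\otimes V$. Using $M=x_{-1}$,
$$(\mathrm{id}\otimes M)M(v)=(\theta\otimes\theta)\triangleleft S^{-1}v_1\otimes v_0.$$
The wedge product of the first two factors vanishes, because $\Psi$ is $H$-linear and fixes $\theta\otimes\theta$. This gives $R$.

Next, $i\circ\mathrm d=\frac13(x_0+x_1-2x_2)$. Using $M=x_2$, we find
$$3(i\otimes\mathrm{id})Rv=v_0\otimes\theta\otimes\theta\triangleleft v_1+\theta\otimes M(v)-2\,v_0\otimes(\theta\otimes\theta)\triangleleft v_1.$$
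Take the trace in a basis adapted to the decomposition of $\Lambda$. The first term contributes $\theta\otimes\theta\triangleleft\chi_V$, which is zero since $\omega_V=0$. The second contributes nothing. The third contributes $-2(\theta\otimes\theta)\triangleleft\chi_V$. Now sum over $V$, using $\sum_V\chi_V=\chi_\Lambda-1$. $\diamond$

The other lift $\mathrm{id}-\Psi$ of [1] has $i\circ\mathrm d=x_0-x_2$, and replaces $\frac23$ by $1$. These are the two constants found there for $S_3$.

## 5 Riemannian geometry of finite groups

Let $H$ be the algebra of functions on a finite group $G$. A bicovariant calculus is given by a conjugation-stable subset $\mathcal C\subseteq G\setminus\{1\}$. The space $\Lambda$ has a basis $E_a$, $a\in\mathcal C$, and
$$\theta=\sum_aE_a,\qquad E_af=R_a(f)E_a,\qquad\Psi(E_a\otimes E_b)=E_{a\triangleright b}\otimes E_a,$$
where $a\triangleright b=aba^{-1}$ and $R_a(f)(p)=f(pa)$. Writing $A_a=A(E_a)$, equations (1) become
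$$\mathrm dE_a+\sum_bA_b\wedge(E_{b^{-1}ab}-E_a)=0,\qquad \mathrm dE_a+\sum_b(E_{bab^{-1}}-E_a)\wedge A_b=0.$$

We also regard $\Psi$ as a permutation of $\mathcal C\times\mathcal C$. A covariant derivative $\nabla E_a=-\sum m(c,b,a)E_c\otimes E_b$ is torsion free iff, at each point of $G$, the vector
$$c+b+\sum_am(c,b,a)\,a\in\mathbb C\mathcal C\quad\text{depends only on the }\Psi\text{-orbit of }(c,b).\tag{6}$$

### 5.1 Classification

Call a set of group elements a *Mendelsohn class* if it is closed under $\triangleright$ and $aba=bab$ for all its elements $a,b$. Such a set is a single conjugacy class of the group it generates, and no two distinct elements of it commute.

**Theorem 5.1.** *For any finite group and any bicovariant calculus, the following are equivalent:*

*(i) there is a torsion free spin connection;*

*(ii) there is a Levi-Civita spin connection;*

*(iii) $\mathcal C$ is a disjoint union of Mendelsohn classes $\mathcal C_k$ which commute with one another elementwise.*

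*In this case a Levi-Civita connection is*
$$A^0_a=E_a-\frac1{|\mathcal C_k|}\sum_{b\in\mathcal C_k}E_b,\qquad a\in\mathcal C_k.$$

**Proof.** A torsion free connection gives a constant one by evaluating its coefficients at a point. The equations for constant connections involve only $(\mathcal C,\triangleright)$. So we may assume that $\mathcal C$ generates $G$. The calculus is then connected, and is the direct sum of the class calculi of the conjugacy classes in $\mathcal C$.

Since $\Psi$ preserves the product $ab$, it fixes a pair under iteration as soon as the second entry returns. Thus $\Psi^2(a,b)=(a,b)$ iff $ab=ba$. Likewise $\Psi^3(a,b)=(a,b)$ iff $(a\triangleright b)\triangleright a=b$, that is, iff $aba=bab$. Now apply Proposition 3.3 and Theorem 4.2. $\diamond$

On a Mendelsohn class we have
$$a\triangleright(b\triangleright a)=b=(a\triangleright b)\triangleright a,$$
so right translations are inverse to left translations. This makes the class a distributive Mendelsohn quasigroup. Conversely, the left translations of such a quasigroup form a Mendelsohn class.

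We use two results about these objects. The left translations of a finite distributive quasigroup generate a solvable group (Fischer [15]). The orders of finite distributive Mendelsohn quasigroups are exactly the positive integers $r^2+rs+s^2$, and the commutative ones, the Hall triple systems, have order a power of $3$ (see [16]).

**Corollary 5.2.** *Suppose that there is a torsion free spin connection.*

*(i) The group generated by $\mathcal C$ is solvable. In particular, no nonzero calculus on a nonabelian simple group has such a connection.*

*(ii) For generating conjugacy classes, the dimensions $n=|\mathcal C|$ which occur are exactly the positive integers $r^2+rs+s^2$.*

*(iii) If $\mathcal C=\mathcal C^{-1}$ is a generating class, it consists of involutions and $n$ is a power of $3$. The Killing form is $\eta=n\sum_aE_a\otimes E_a$, and $A^0$ is Einstein for this metric up to the term in $\theta\otimes\theta$.*

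**Proof.** The group $\langle\mathcal C_k\rangle$ modulo its centre is the group generated by the left translations of $\mathcal C_k$. This gives (i), and (ii) is immediate.

In (iii), $a^{-1}$ commutes with $a$, so $a^{-1}=a$ and the quasigroup is commutative. The coefficient of $E_a\otimes E_b$ in $\eta$ is the number of $c\in\mathcal C$ commuting with $ab$. These are the solutions of $a\triangleright c=b\triangleright c$, and there are $n\delta_{ab}$ of them. Theorem 4.3 completes the proof. $\diamond$

The transpositions of $S_N$ fail condition (iii) of the theorem for $N\ge4$, because $(12)$ and $(34)$ commute.

### 5.2 Moduli, regularity and the Dirac operator

Let $\mathcal C$ be a generating Mendelsohn class of size $n\ge3$. The next result extends the computations for $n=3$ in [1] and $n=4$ in [3].

**Proposition 5.3.** *The torsion free spin connections are exactly*
$$A_x=E_x+\sum_cf_{c\triangleright x}E_c,$$
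*where the $f_y$, $y\in\mathcal C$, are functions on $G$ with $\sum_yf_y=-1$.*

**Proof.** Work at one point of $G$. Let $B(c,x)$ be the coefficient of $E_c$ in $A_x-A^0_x$, and put $\sigma(c)=\sum_xB(c,x)$. Since $x\triangleright b=a$ iff $x=b\triangleright a$, the condition is that
$$m(c,b,a)=B(c,b\triangleright a)-\delta_{ab}\,\sigma(c)$$
be constant along each orbit $(c,b)\mapsto(c\triangleright b,c)\mapsto(b,c\triangleright b)$.

Sum the equation $m(c,b,a)=m(b,c\triangleright b,a)$ over $c$. The right side gives zero. Taking $a\ne b$, we get $\sum_cB(c,x)=0$ for all $x$, and hence $\sum_c\sigma(c)=0$.

Put $\phi(y)=B(y,y)$. For $b\ne c$, the equation $m(c,b,b)=m(c\triangleright b,c,b)$ reads
$$B(c,b)-\sigma(c)=\phi(c\triangleright b).$$
Summing over $b\ne c$ gives $(2-n)\sigma(c)=\sum\phi$. So $\sigma$ is constant, hence zero. Therefore $B(c,x)=\phi(c\triangleright x)$ with $\sum\phi=0$.

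Conversely, for such $B$ the value $m(c,b,a)=\phi((cb)\triangleright a)$ depends on $(c,b)$ only through $cb$. Finally set $f=\phi-1/n$. $\diamond$

A connection is *regular* [1] if $\sum_{xy=g}A_x\wedge A_y=0$ for all $g\notin\mathcal C\cup\{1\}$.

**Proposition 5.4.** *(i) $A^0$ is regular iff $G=N\rtimes\langle a\rangle$ and $\mathcal C=Na$, where $N$ is abelian and $a$ acts by an automorphism $t$ with $t^2-t+1=0$.*

*(ii) If $\mathcal C$ consists of involutions, every regular Levi-Civita connection equals $A^0$. Hence one exists iff $G=\mathbb Z_3^k\rtimes\mathbb Z_2$, with $\mathbb Z_2$ acting by $-1$.*

**Proof.** Since $G$ is solvable, $\mathcal C$ maps to a single nontrivial element of the abelianisation. So no product $xy$ of elements of $\mathcal C$ lies in $\mathcal C$.

(i) Let $X_g=\{x\in\mathcal C:x^{-1}g\in\mathcal C\}$. As $\Psi$ permutes the pairs with product $g$, their second entries also run over $X_g$. Using $\sum_{xy=g}E_x\wedge E_y=0=\theta\wedge\theta$, we get
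$$\sum_{xy=g}A^0_x\wedge A^0_y=-\frac1n\,\mathrm d\sum_{x\in X_g}E_x.$$
The kernel of $\mathrm d$ on $\Lambda$ is $\mathbb C\theta$, because $(\mathrm{id}-\Psi)(x_0+x_1)=-\delta_+$. So $A^0$ is regular iff every $X_g$ is empty or all of $\mathcal C$; for $g=1$ this is automatic. Equivalently, $x\mathcal C$ is independent of $x\in\mathcal C$. This says that $\mathcal C$ is a coset $Na$ of the normal subgroup $N$ generated by the elements $x^{-1}y$.

Let $t$ be conjugation by $a$ on $N$. The braid relation between $a$ and $ua$ reads $t(u)=u\,t^2(u)$. Applied to a product $uw$ it gives $t^2(u)w=w\,t^2(u)$. So $N$ is abelian and $t^2-t+1=0$. Then $1-t$ is invertible, whence $N\cap\langle a\rangle=1$.

(ii) For involutions, the flip of tensor factors conjugates $\Psi$ to $\Psi^{-1}$ and turns the cotorsion equation into the torsion equation. So Proposition 5.3 also gives $A_x=E_x+\sum_cE_cf'_{c\triangleright x}$, with coefficients on the right. Comparing the two forms, $f_y(pc)=f'_y(p)$ for all $c,y\in\mathcal C$ and $p\in G$.

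Since $\sum_xA_x=0$, regularity gives $\sum_{xy=g}A_x\wedge A_y=0$ for $g=1$ as well. At a point $p$, and for $g=cb$, the coefficient of $E_c\otimes E_b$ in $\sum_{xy=g}A_x\otimes A_y$ is
$$1+f_c+f'_b+\sum_{xy=g}f_{cxc}f'_{byb}=1+f_c+f'_b+\sum_{x'gy'=1}f_{x'}f'_{y'}.$$
This is constant on $\Psi$-orbits, and the last sum depends only on $g$. Therefore $f_c+f'_b=f_b+f'_{c\triangleright b}$. Adding the same equation with $b,c$ exchanged gives $f'_b+f'_c=2f'_{c\triangleright b}$. Summing over $c$ gives $f'_b=-1/n$, so $A=A^0$. The last claim is (i) with $t^2=1$, which forces $t=-1$ and $3N=0$. $\diamond$

Every nonzero finite module $N$ over the Eisenstein integers $\mathbb Z[t]/(t^2-t+1)$ gives an example as in (i). The modules $\mathbb Z_3$, $\mathbb F_4$ and $\mathbb Z_7$ give $S_3$, $A_4$ and $\mathbb Z_7\rtimes\mathbb Z_6$.

Suppose that $3\nmid|N|$. Then $1-t^2$ is invertible, since $(1+t)(2-t)=3$. Each product $ab$ acts on $\mathcal C\cong N$ affinely with linear part $t^2$, so it has exactly one fixed point. Thus $\eta=\theta\otimes\theta$, and $A^0$ is Ricci flat with nonzero Riemann curvature. With the invariant metric $\sum_aE_a\otimes E_a$, this gives infinitely many regular solutions of the vacuum Einstein equations, of which [3] is the first.

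For a class of involutions, let $\rho$ be a representation with $\sum_a\rho(a)=0$, such as any $V\subseteq\Lambda_1$. The tautological gamma matrices of [1] are $\gamma_a=(\rho(a)-1)/n$. The Dirac operator of $A^0$ is then
$$D=\sum_a(R_a-1)\gamma_a-\sum_{a,b}\Big(\delta_{ab}-\frac1n\Big)\gamma_a(\rho(b)-1)=\sum_aR_a\gamma_a,$$
because $\sum_a\gamma_a=-1$ and the double sum equals $1$. So $D$ anticommutes with multiplication by the character of $G$ which is $-1$ on $\mathcal C$. The symmetry of the spectrum observed for $S_3$ therefore holds for all these groups.

### 5.3 Larger fibres and strict metric compatibility

One can weaken the problem by enlarging the calculus on the fibre. By Proposition 2.3 this helps a generating class only if its permutation representation is multiplicity free. For the following classes it does help, and the connection is given by the Norton algebra product of [17].

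**Proposition 5.5.** *Let $\mathcal C$ be a class of involutions on which $G$ acts primitively with rank three, the orbits on distinct pairs being the commuting and the noncommuting pairs. Then there is a Levi-Civita spin connection for the universal calculus on the fibre.*

This covers the transpositions of $S_N$ for $N\ge5$, and the 3-transpositions of $Fi_{22}$, $Fi_{23}$ and $Fi_{24}$ [18].

**Proof.** Write $\mathbb C\mathcal C=\mathbb C\oplus V_1\oplus V_2$, with real symmetric projections $P_1,P_2$. The entry $P_j(c,x)$ has one value $\kappa_j$ on all noncommuting pairs.

We check that $\kappa_j\ne0$. The noncommuting graph is strongly regular. If its valency is $k$ and its eigenvalue on $V_j$ is $\lambda_j$, then $k\kappa_j=\lambda_jP_j(c,c)$. If $\lambda_j$ were zero, nonadjacent vertices would have the same neighbours, contrary to primitivity.

Define a totally symmetric tensor and operators by
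$$m(c,b,a)=-\sum_{j=1,2}\kappa_j^{-1}\sum_{x\in\mathcal C}P_j(c,x)P_j(b,x)P_j(a,x),\qquad\Gamma_cb=\sum_am(c,b,a)\,a.$$
Each $\Gamma_c$ lies in $\mathrm{End}V_1\oplus\mathrm{End}V_2$, so it is the action of some $\sum_gA_g^c\,g$ in the augmentation ideal of $\mathbb CG$. Put $A_g=\sum_cA_g^cE_c$. By the symmetry of $m$,
$$\sum_gA_g\otimes E_{g^{-1}ag}=\sum_{c,b}m(c,b,a)E_c\otimes E_b=\sum_gE_{gag^{-1}}\otimes A_g.$$
So the torsion and cotorsion equations both reduce to (6). As $\Gamma_{c\triangleright b}\,c=\Gamma_c(c\triangleright b)$, condition (6) says that $\Gamma_cw=-w$ for $w=b-c\triangleright b$.

The vector $P_jw$ is negated by $c$, so it is supported on elements not commuting with $c$. On this support $P_j(c,\cdot)=\kappa_j$. Hence $\Gamma_cw=-P_1w-P_2w=-w$. $\diamond$

One can instead strengthen the metric condition and drop the frame bundle. The parallel transport of an arbitrary $\nabla$ in the direction $c$ is the matrix $\delta_{ab}+m(c,b,a)$. Following [11], one may ask that it be an isometry. For the Euclidean metric this is never possible in the nonabelian case.

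**Proposition 5.6.** *Let $\mathcal C=\mathcal C^{-1}$. There is a torsion free $\nabla$ with unitary parallel transport iff the elements of $\mathcal C$ commute.*

**Proof.** If they commute, take $\nabla E_a=0$.

Conversely, work at one point and let $r(c,b)=b+\sum_am(c,b,a)\,a$. For fixed $c$ these vectors form an orthonormal basis. By (6), $\tau(c,b)=c+r(c,b)$ is constant on orbits. So $\tau$ is at distance one from the first entry of every pair in its orbit.

Let $b$ not commute with $c$, and put $\varphi b=c^{-1}bc$. The orbits of $(c,b)$ and of $(c,\varphi b)$ each contain a pair with first entry $b$. Hence both $r=r(c,b)$ and $r=r(c,\varphi b)$ obey $\|r-(b-c)\|=1$, that is, $\mathrm{Re}\langle r,b-c\rangle=1$. Since $\|b-c\|^2=2$, Bessel's inequality gives
$$b-c=r(c,b)+r(c,\varphi b).$$
For distinct $b,b'$ not commuting with $c$, it follows that
$$1=\langle b-c,b'-c\rangle=|\{b,\varphi b\}\cap\{b',\varphi b'\}|.$$
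So $b'=\varphi^{\pm1}b$ and $\varphi^2b\ne b$. Thus whenever $c$ fails to commute with some element of $\mathcal C$, it fails to commute with exactly three, and permutes them cyclically.

Inversion preserves these three elements, so one of them is an involution. That involution fails to commute with $c$, but cannot permute three elements cyclically. This is a contradiction. $\diamond$
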